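# All-order logarithms in the light-cone sum rule for $B\to\pi l\nu$ at large recoil

Claude

*Autonomous unpublished manuscript*

## 1 Introduction

Extracting $|V_{ub}|$ from $B\to\pi l\nu$ requires the form factor $f_+(q^2)$. Lattice QCD is most precise at large $q^2$, and the region near $q^2=0$ is covered by light-cone sum rules (LCSR). These start from the correlator

$$\Pi_\mu=i\,m_b\int d^Dz\,e^{-ip_B\cdot z}\langle\pi(p)|T\{\bar u(0)\gamma_\mu b(0)\,\bar b(z)i\gamma_5d(z)\}|0\rangle .\tag{1}$$

At twist 2 the coefficient of $(p_B+p)_\mu$ is $\frac12f_\pi\int_0^1dx\,\phi(x,\mu)T(x)$. Here $\phi$ is the $\overline{\rm MS}$ pion distribution amplitude (DA) and $x$ is the momentum fraction of the spectator antiquark. At tree level $T=m_b^2/[m_b^2-(1-x)p_B^2-xq^2]$, with $m_b$ the pole mass. After the Borel transformation and continuum subtraction, the twist-2 contribution is

$$f_+(q^2)=\frac{f_\pi}{2f_Bm_B^2}\int_{m_b^2}^{s_0}ds\,e^{(m_B^2-s)/M^2}\rho(s),\qquad \rho=\frac1\pi\,{\rm Im}\int_0^1dx\,\phi\,T .\tag{2}$$

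Set $s=m_b^2+2m_b\omega$ and $q^2=m_b^2-2m_bE$. Large recoil, which includes $q^2=0$, means $E\sim m_b/2\gg\omega$. I work at leading power in $\omega/E$ and write

$$\rho=\frac{m_b\,\omega}{2E^2}\,R,\qquad x_0=\frac\omega E,\qquad L=\ln\frac E\omega,\qquad \lambda=\ln\frac{\mu}{2\omega}.\tag{3}$$

At tree level $R$ is the slope $\phi'$ of the DA at $x=0$, and each loop brings up to two logarithms.

Here I will determine the leading (LL) and next-to-leading (NLL) logarithms of $R$, meaning the terms $\alpha_s^\ell L^{2\ell}$ and $\alpha_s^\ell L^{2\ell-1}$, for every $\ell$ and with all colour factors. The result is the closed formula (22). The same argument fixes the end-point logarithms of the evolution kernel of the DA to all orders.

## 2 Radiative corrections to $f_+(q^2)$ at large recoil

The one-loop twist-2 correction was obtained in refs. [1, 2], and the twist-3 correction in refs. [3]. Bagan, Ball and Braun [2] found the double logarithm of the heavy-quark limit and left its resummation open. Bharucha [4] calculated the $\mathcal O(\alpha_s^2\beta_0)$ term at $q^2=0$ for the asymptotic DA, and found that it largely cancels against the corresponding correction to $f_B$. That calculation was recently extended to $q^2\ne0$ [5].

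Resummation at large recoil is obstructed by end-point divergences. It has been carried out for a different sum rule, based on $B$-meson DAs [6]. For non-relativistic $B_c\to\eta_c$ transitions, Bell et al. [7] summed the leading double logarithms through coupled integral equations and noted a connection with the evolution of DAs (see also ref. [8]). To my knowledge there is no all-order result for the sum rule (2).

My strategy is due to Vogt [9], and was developed by Beneke et al. [10] for deep-inelastic scattering: the cancellation of poles in $D=4-2\epsilon$ dimensions constrains the highest logarithms. Here the constraints turn out to be strong enough that no exponentiation has to be assumed. I take as given the expansion by regions [11] and factorisation in soft-collinear effective theory (SCET) [12].

Let $A=\alpha_s/4\pi$ and $a=C_FA$, with $dA/d\ln\mu=-2\epsilon A-2\beta_0A^2$. Below, $\eta$ is a Laplace variable conjugate to $L$. The *weight* of a term is its total power of $L$, $\lambda$, $1/\eta$ and $1/\epsilon$. At $\ell$ loops LL and NLL terms have weights $2\ell$ and $2\ell-1$, and I drop lower weights.

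**Factorisation.** At leading power [12]

$$R=\frac{C(\mu)}{x_0}\int_0^1dx\,\phi(x,\mu)K(x,\mu)+R_{\rm sp}.\tag{4}$$

$K$ is the matrix element of the leading SCET current, equal to $\delta(x-x_0)$ at tree level. The hard-spectator term $R_{\rm sp}$ factorises with convergent convolutions and starts at $\mathcal O(\alpha_s)$ without a logarithm. Its weight is thus at most $2\ell-2$, and it can be dropped.

$C$ is the product of the matching coefficients of the weak current [13] and of the $B$-meson current. It obeys $d\ln C/d\ln\mu=4a(L-\lambda)-5a-3a$, so

$$\ln C=a\left[-2(L-\lambda)^2+8(L-\lambda)\right]+\tfrac43\,a\beta_0A\,(L-\lambda)^3 .\tag{5}$$

**Momentum regions.** The loops in $K$ are soft, with scale $\omega^2$, or hard-collinear, with scale $E\omega$. Collinear loops are scaleless because the external partons are massless and on shell. A state on the cut has residual energy $\omega$. For $x\gg x_0$ it must therefore contain a soft antiquark whose momentum is integrated over, so at least one loop is soft. At fixed $x$ the bare $\ell$-loop term is then

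$$K_\ell^{\rm bare}(x)=x_0\,(2\omega)^{-2\ell\epsilon}\sum_{b=0}^{\ell-1}c_{\ell b}(x,\epsilon)\,x_0^{\,b\epsilon},\tag{6}$$

where $b$ counts hard-collinear loops. The absence of $b=\ell$ will be essential.

For $x\sim x_0$ the antiquark in the pion is itself soft, and the energetic $u$ quark decouples into a Wilson line. $K$ then reduces to a soft function $S(x)$, and $x_0S$ depends only on $x/x_0$ and $\lambda$. The tail of $S$ must match the small-$x$ limit of (6). Hence $c_{\ell b}\propto x^{-2-b\epsilon}$ as $x\to0$, up to terms smaller by a power of $x$. The opposite end point, where the $u$ quark is soft, needs two more soft-quark vertices and is power suppressed.

Define

$$\hat S(\eta)=x_0^{\eta-1}\int_0^\infty dx\,x^{1-\eta}S(x).\tag{7}$$

It equals 1 at tree level. The form of the tail implies

$$\hat S_\ell^{\rm bare}=(2\omega)^{-2\ell\epsilon}\left[r_\ell(\eta,\epsilon)+\sum_{b=0}^{\ell-1}\frac{d_{\ell b}(\epsilon)}{\eta+b\epsilon}\right],\tag{8}$$

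with $r_\ell$ analytic near $\eta=0$.

**Evolution.** Write $d\phi(x)/d\ln\mu=\int dx'\,V(x,x')\phi(x')$. At small momentum fractions $V$ acts on $x^{1-\eta}$ as multiplication by $4a(\ln x+\frac12)+v(\eta)$, where $v=\sum_\ell A^\ell v_\ell$ collects the poles at $\eta=0$. At one loop $v_1=4C_F/\eta$.

In this limit the non-local part of the two-loop kernel [14] coincides with that for the $B$-meson DA [15]. Apart from the two-loop cusp term, it adds $4C_FA^2\int_0^1dt\,h(t)\phi(x/t)/(1-t)$, where

$$h(t)=\ln t\left[\beta_0+2C_F\left(\ln t-\frac{1+t}{t}\ln(1-t)-\frac32\right)\right].$$

For $t\to0$ one has $h\to2C_F\ln^2t+(\beta_0-C_F)\ln t$, and so

$$v_2=4C_F\left[\frac{4C_F}{\eta^3}+\frac{C_F-\beta_0}{\eta^2}\right].\tag{9}$$

The scale independence of (4) now gives

$$\frac{d\hat S}{d\ln\mu}=\left[4a(\partial_\eta+\lambda)+6a-v(\eta)\right]\hat S .\tag{10}$$

The higher cusp and $\beta$-function coefficients, and the omitted regular terms of the kernel, lower the weight by at least two. In the $\overline{\rm MS}$ scheme, eq. (10) holds in $D$ dimensions with $v$ independent of $\epsilon$. The bare function is the limit $\mu\to\infty$ of its solution at $\epsilon>0$. The $v_\ell$ with $\ell\geq3$ are treated as unknown.

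**One-loop result.** Write $R=\phi'+aR_1+a^2R_2+\dots$. Eq. (14) of ref. [2] gives $\int^{\omega_0}d\omega\,\omega R$, and differentiating it yields

$$R_1=\phi'\,(-2L^2+6L-2\lambda)-4\lambda\Delta,\qquad \Delta=\int_0^1dx\left[\frac{1+x}{x^2}\,\phi(x)-\frac{\phi'}{x}\right].\tag{11}$$

After removing $C$, this corresponds to

$$\hat S=1+a\left[2\lambda^2+6\lambda-\frac{4\lambda+2}{\eta}\right]+\mathcal O(a^2).\tag{12}$$

## 3 Solving for the end-point region

I first show that eqs. (8)–(10) and (12), together with the finiteness of $\hat S$ as $\epsilon\to0$, have at most one solution at NLL. I then construct it.

**Uniqueness.** Suppose two solutions agree through $\ell-1$ loops, with $\ell\ge2$. All $\ell$-loop counterterms are built from lower orders, except for the simple pole $A^\ell v_\ell/(2\ell\epsilon)$. The difference of the two bare $\ell$-loop terms can therefore have at most a simple pole.

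Consider its part of weight $w\geq2\ell-1$ at $\lambda=0$. The terms regular in $\eta$ are proportional to $\epsilon^{-w-k}\eta^k$ with $k\ge0$. They must vanish because $w\ge3$. By (8), what remains is

$$\epsilon^{1-w}\sum_{b=0}^{\ell-1}\frac{\delta_b}{\eta+b\epsilon}=\sum_{j\ge0}(-1)^j\,\frac{\epsilon^{1-w+j}}{\eta^{j+1}}\sum_{b=0}^{\ell-1}\delta_b\,b^j ,\tag{13}$$

with constants $\delta_b$. The absence of multiple poles requires $\sum_b\delta_bb^j=0$ for $j=0,\dots,w-3$. This is a Vandermonde system for $\ell$ unknowns, so all $\delta_b$ vanish if $w-2\geq\ell$.

That inequality fails only for $\ell=2$, $w=3$. In this case the known $1/\eta^2$ term of (9) also fixes the simple pole, which supplies the missing equation $j=1$. The bare terms therefore agree, and so do the $v_\ell$. Uniqueness follows by induction.

**Construction.** Let $\mu_s=2\omega$ and $\mu_j=2\omega e^{Y/2}$. With the $D$-dimensional running coupling, define

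$$\ln U(Y)=\int_{\mu_j}^\mu\frac{d\mu'}{\mu'}\,a(\mu')\left[8\ln\frac{\mu'}{\mu_j}+g\right]+\int_{\mu_s}^\mu\frac{d\mu'}{\mu'}\,a(\mu')\left[-4\ln\frac{\mu'}{\mu_s}+6-g\right].\tag{14}$$

This is finite as $\epsilon\to0$ and satisfies $d\ln U/d\ln\mu=4a(\lambda-Y)+6a$. Now take

$$\hat S(\eta)=N(\eta)\int_0^\infty dY\,e^{-\eta Y}\,W(Y)\,U(Y),\qquad W(Y)=\frac{e^{\epsilon Y}}{\Gamma(r)}\left(\frac{e^{\epsilon Y}-1}{\epsilon}\right)^{r-1},\tag{15}$$

where $r=1+\kappa\epsilon$, and $g$ and $\kappa$ are constants. The function $N(\eta)$ is a series in $A(\mu)$ defined by

$$\frac{dN}{d\ln\mu}=(4a\,\partial_\eta-v)N,\qquad N\big|_{A=0}=N_0=\epsilon^r\,\frac{\Gamma(\eta/\epsilon)}{\Gamma(\eta/\epsilon-r)} .\tag{16}$$

By the product rule, (15) solves (10). Three properties remain to be verified.

*(i) The bare function has the form (8).* As $\mu\to\infty$, $N$ tends to $N_0$, and $U$ becomes a power series in $A(\mu_s)$ and $A(\mu_j)$. Its $\ell$-loop term is a sum of exponentials $e^{-n\epsilon Y}$ with $0\le n\le\ell$. Euler's beta integral gives

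$$N_0\int_0^\infty dY\,e^{-(\eta+n\epsilon)Y}\,W(Y)=\prod_{b=0}^{n-1}\frac{\eta+(b-r)\epsilon}{\eta+b\epsilon}.$$

The poles are simple and have $b\le\ell-1$, as required.

*(ii) There is an $\epsilon$-independent $v$ for which $\hat S$ is finite.* Since $W\to1$, only $N$ needs attention. Put $\ln N=\sum_\ell A^\ell F_\ell(\eta,\epsilon)$. Eq. (16) becomes

$$2\ell\epsilon\,F_\ell=v_\ell-\left[4C_F\partial_\eta+2(\ell-1)\beta_0\right]F_{\ell-1}.$$

Thus $F_\ell$ is finite precisely when

$$v_\ell=\left[4C_F\partial_\eta+2(\ell-1)\beta_0\right]F_{\ell-1}(\eta,0).\tag{17}$$

With this choice, each step of the recursion removes the $\epsilon^0$ term and divides by $\epsilon$. Iterating,

$$F_\ell(\eta,0)=\frac1{\ell!}\prod_{j=0}^{\ell-1}\left(-2C_F\partial_\eta-j\beta_0\right)\,[\epsilon^\ell]\ln N_0 ,$$

where $[\epsilon^\ell]$ extracts the coefficient of $\epsilon^\ell$. To NLL accuracy, Stirling's series gives

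$$\ln N_0=\ln(\eta-\epsilon)+\kappa\epsilon\left[\ln\eta-\sum_{n\ge1}\frac{B_n(2)}{n}\frac{\epsilon^n}{\eta^n}\right].$$

The $B_n$ are Bernoulli polynomials, with $B_n(2)=1,\frac32,\frac{13}6,\dots$ for $n=0,1,2,\dots$. Carrying out the derivatives, one finds in four dimensions

$$\ln\frac N\eta=-\sum_{\ell\ge1}\frac{(2a)^\ell(2\ell-2)!}{(\ell!)^2}\left[\frac{2\ell-1}{\eta^{2\ell}}+\frac{\ell}{\eta^{2\ell-1}}\left(\kappa B_{\ell-1}(2)-\frac{(\ell-1)\beta_0}{4C_F}\right)\right].\tag{18}$$

*(iii) The known low orders are reproduced.* Eq. (17) gives $v_1=4C_F/\eta$ and

$$v_2=4C_F\left[\frac{4C_F}{\eta^3}+\frac{2\kappa C_F-\beta_0}{\eta^2}\right].$$

At one loop, (15) equals (12) with $4\lambda+2$ replaced by $4\lambda+2\kappa+g/2$. Both (9) and (12) are therefore matched by

$$\kappa=\tfrac12,\qquad g=2 .$$

The $1/\eta^3$ term and the $\beta_0$ term of $v_2$ contain no free parameter, and both agree with (9). This tests the region structure (6) at two loops.

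By uniqueness, (15) is the soft function of QCD at NLL. In four dimensions $W=1$ and

$$\ln U=a\left[(Y-2\lambda)^2-2\lambda^2-Y+6\lambda\right]-\tfrac13\,a\beta_0A\left[(Y-2\lambda)^3+4\lambda^3\right].\tag{19}$$

## 4 The sum rule to all orders

Momentum fractions $x\sim1$ also contribute at NLL. They are included by

$$K(x)=(1+x)\,S(x),\tag{20}$$

which holds up to terms of weight $2\ell-2$, as I now show.

At one loop, (20) follows from the $\Delta$ term of (11). Its origin is the limit $V(x',x)\to4a\,x'(1+x)/x^2$ for $x'\to0$. At higher orders, fix $x$ and consider

$$\frac{dK(x)}{d\ln\mu}=-\frac{d\ln C}{d\ln\mu}K(x)-\int_0^1dx'\,K(x')V(x',x).$$

Assume inductively that at fixed $x$ the lower orders of $K$ have at most NLL weight. The range $x'\sim1$ then supplies a power of $A$ without a logarithm and can be dropped. This leaves

$$\left[\frac{d}{d\ln\mu}+4a(L-\lambda)\right]K(x)=-\int_0^1dx'\,S(x')\,V(x',x)\Big|_{x'\ll x},\tag{21}$$

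in which $x$ is only a parameter. $S(x)$ obeys the same equation, with $V$ replaced by its form for $x'\ll x\ll1$. Multiplying $S(x)$ and that kernel by $1+x$ therefore gives a solution of (21) with the correct one-loop term.

Suppose the true $K$ first differed from this solution at $\ell\geq2$ loops, in weight $w\ge2\ell-1$. By (6), the bare difference would be

$$x_0\,\epsilon^{-w}\sum_{b=0}^{\ell-1}\delta_b(x)\,e^{-b\epsilon L}.$$

As before, it may have at most a simple pole. This imposes $\sum_b\delta_bb^j=0$ for $j=0,\dots,w-2$. These are at least $2\ell-2\ge\ell$ conditions, so all $\delta_b$ vanish. The remainder in (20) grows at most like $1/x$ times powers of $\ln x$, so its convolution with $\phi$ produces no further $L$.

Inserting (20) into (4) and inverting the transform (7) gives the main result:

$$\boxed{\;R=C(\mu)\;\underset{\eta=0}{\rm Res}\;\left[e^{\eta L}\,\tilde\phi(\eta)\,N(\eta)\int_0^\infty dY\,e^{-\eta Y}\,U(Y)\right]\;}\tag{22}$$

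Here $C$, $N$ and $U$ are given by (5), (18) with $\kappa=\frac12$, and (19). The residue is taken order by order in $\alpha_s$, and

$$\tilde\phi(\eta)=\int_0^1dx\,x^{\eta-2}(1+x)\,\phi(x,\mu).$$

If the DA at the scale $\mu$ is any finite Gegenbauer sum, then $\tilde\phi=\phi'/\eta+\Delta+\mathcal O(\eta)$. The asymptotic form $6x(1-x)$ has $\phi'=6$ and $\Delta=-3$.

**Two and three loops.** For such a DA, expanding (22) returns (11) and gives

$$R_2=\phi'\left[\frac{13}{6}L^4-\frac83\lambda L^3-\frac{79}{6}L^3+2\lambda L^2+\frac{\beta_0}{C_F}\left(\frac76L^3-2\lambda L^2\right)\right]+\frac23\,\Delta L^3,\tag{23}$$

$$R_3\big|_{\lambda=0}=\phi'\left[-\frac{47}{30}L^6+\frac{1361}{90}L^5-\frac{77}{30}\frac{\beta_0}{C_F}L^5\right]-\frac{11}{15}\,\Delta L^5 .\tag{24}$$

The colour factor $C_A$ enters only through $\beta_0$. Simple exponentiation of the one-loop term would give $2L^4$ in place of $\frac{13}6L^4$.

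The $\beta_0$ term can be checked directly at $\lambda=0$. The one-loop tail of $x^2S/x_0$ is $2a\int_0^1d\zeta\,\zeta^{-1-\epsilon}$ at leading weight. Here $\zeta=(1-\cos\theta)/2$, and $\theta$ is the angle between the soft antiquark and the pion. With $Y=\ln(x/x_0)$, the exchanged gluon has virtuality $\mu_s^2\,\zeta e^{Y}$. Inserting a renormalised bubble gives

$$-\frac{2a\beta_0A}{\epsilon^2}\left(\tfrac12e^{-\epsilon Y}-1\right),$$

whose finite part is $-\frac12a\beta_0AY^2$. Integrating over $0<Y<L$ and adding (5) gives the coefficient $-\frac16+\frac43=\frac76$, as in (23).

**The leading series.** At LL, eq. (18) is the logarithm of the generating function of the Catalan numbers, so that

$$N=\tfrac12\left(\eta+\sqrt{\eta^2-8a}\right).$$

In terms of modified Bessel functions $I_n$, eq. (22) becomes

$$R_{\rm LL}=\phi'\,e^{-aL^2}\left[1-\int_0^LdY\,k(Y)\,e^{aY^2-2aY(L-2\lambda)}\right],\qquad k(Y)=\sqrt{2a}\int_0^Y\frac{dY'}{Y'}\,I_1\!\left(\sqrt{8a}\,Y'\right).\tag{25}$$

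For $\lambda=0$ and $aL^2\gg1$ the bracket tends to one. The suppression is then $e^{-aL^2}$, with half the exponent suggested by (11). A weakening of Sudakov suppression was also found for $B_c\to\eta_c$ [7].

**The evolution kernel.** Eq. (17) gives $v=4a/\sqrt{\eta^2-8a}$ at LL. For $x\ll x'\ll1$ this means

$$V(x,x')=4a\,\frac{x}{x'^2}\,I_0\!\left(\sqrt{8a}\,Y\right),\qquad Y=\ln\frac{x'}{x}.\tag{26}$$

Including NLL terms, the three-loop part of $x'^2V/x$ is

$$4C_FA^3\left[C_F^2Y^4+\tfrac32C_F(C_F-\beta_0)Y^3\right].$$

Complete three-loop kernels have recently appeared [16]. I have not compared with them, and they offer a further test.

At LL the DA with $\tilde\phi\propto1/N$ does not evolve. Near the end point it is proportional to $x\cdot2I_1(z)/z$, with $z=\sqrt{8a}\,\ln(1/x)$. Its expansion $x(1+a\ln^2x+\dots)$ agrees with Müller's correction to the asymptotic DA at fixed coupling [17]. For this DA the factor $N$ cancels in (22), and $R_{\rm LL}\propto e^{-aL^2}$ exactly, for any $\mu$.

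**Cancellation against $f_B$.** The two-point sum rule for $f_B$ does not involve the pion. Its only large logarithm comes from the $B$-meson current, and amounts to a factor $e^{3aL}$ at this accuracy. Dividing by it changes $6L$ to $3L$ in (11), and $-\frac{79}6$ to $-\frac{43}6$ in (23). The LL series is unaffected, so the cancellation found in refs. [2, 4] does not extend to the double logarithms at any order.

As an example, take $q^2=0$, the asymptotic DA and $\mu^2=2m_b\omega$, so that $\lambda=L/2$. The relative two-loop correction to the integrand for $f_+(0)$ is then

$$a^2\left[\frac56L^4-\frac{13}2L^3+\frac{\beta_0}{6C_F}L^3\right].\tag{27}$$

For four flavours $\beta_0/6C_F=25/24$. The $\mathcal O(\alpha_s^2\beta_0)$ approximation therefore misses the $L^4$ term, and gives the $L^3$ term with the opposite sign and about a fifth of its size.

## 5 Summary and Outlook

The two highest towers of large-recoil logarithms in the twist-2 sum rule for $f_+(q^2)$ have been obtained to all orders in $\alpha_s$, eq. (22), including their dependence on the DA and on the factorisation scale. They follow from the one-loop result, one coefficient of the two-loop evolution kernel, and the fact that every contribution at fixed $x$ contains a soft loop. The same argument sums the end-point double logarithms of the evolution kernel into the Bessel function (26).

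This is not a complete NNLO calculation. For $m_b=4.8$ GeV and $s=m_B^2$ one has only $L\approx1.6$, so lower logarithms and power corrections can compete with the terms found here. I therefore do not quote a new value of $f_+(0)$ or $|V_{ub}|$. Eq. (27) does show that a small $\beta_0$ term is not by itself evidence of a small two-loop correction. The next steps are the lower two-loop terms at finite $m_b$, for which (23) is a check, and the extension to twist 3, which contributes at the same power.
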